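\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpi}{2\pi\sqrt{-1}\,}
\newcommand{\wT}{\widetilde T}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Painlev\'e VI and complex reflections]
{Painlev\'e VI and complex reflections\\ via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boalch's theorem that a triple of reflections
generating a three-dimensional complex reflection group yields a finite
branching solution of the sixth Painlev\'e equation. If the exponents are chosen
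between $0$ and $1$, Liouville's theorem shows that the Riemann--Hilbert problem
of such a triple has exactly one solution for every position of the poles.
Neither the Painlev\'e property nor any genericity hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

The theme of this note is that a Riemann--Hilbert problem becomes elementary when
its monodromy group is finite, because the unknown functions then obey Liouville's
theorem. We will apply this to the sixth Painlev\'e equation (PVI)
\begin{multline*}
\eta''=\left(\frac1\eta+\frac1{\eta-1}+\frac1{\eta-t}\right)\frac{(\eta')^2}{2}
-\left(\frac1t+\frac1{t-1}+\frac1{\eta-t}\right)\eta'\\
+\frac{\eta(\eta-1)(\eta-t)}{2t^2(t-1)^2}
\left((\theta_4-1)^2-\frac{\theta_1^2\,t}{\eta^2}
+\frac{\theta_2^2(t-1)}{(\eta-1)^2}
+\frac{(1-\theta_3^2)t(t-1)}{(\eta-t)^2}\right)
\end{multline*}
with parameters $\theta_1,\dots,\theta_4$. A solution is \emph{finite branching}
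if it is meromorphic on a finite covering of $T:=\IC\setminus\{0,1\}$.

Hitchin \cite{Hit} obtained such solutions from finite subgroups of $SU_2$, and
Dubrovin--Mazzocco \cite{DM} from real reflection groups. Boalch \cite{B03}
discovered that complex reflection groups produce them as well. His first proof
writes the Schlesinger equations of ranks two and three in trace coordinates and
matches two cubic polynomials. His second \cite{B05} constructs a braid-equivariant
map from triples of reflections to triples in $SL_2(\IC)$, which
Dettweiler--Reiter \cite{DR} identified with Katz's middle convolution.
In each of these approaches one obtains a finite braid group orbit, and then
appeals to the general Riemann--Hilbert correspondence and the Painlev\'e property
to turn the orbit into a solution. Kato--Mano--Sekiguchi \cite{KMS} use invariant
theory instead, and construct one distinguished isomonodromic family for each
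group.

Here we will build the solution directly from the triple. Let
$r_1,r_2,r_3\in GL_3(\IC)$ be complex reflections generating a finite group $W$.
We take ``three-dimensional'' to mean that $W$ is irreducible; the reducible case
is trivial (Remark \ref{rmk:red}). The product $r_1r_2r_3$ is not a scalar, since
otherwise a line fixed pointwise by $r_1$ and $r_2$ would be $W$-invariant. So it
has a simple eigenvalue, and in a suitable basis
\begin{gather*}
\det r_i=e^{\tpi\lambda_i},\qquad r_1r_2r_3=e^{\tpi M},\qquad
M=\diag(\mu_1,\mu_2,\mu_3),\\
0<\lambda_i<1,\qquad 0<\mu_i\le 1,\qquad \mu_2\notin\{\mu_1,\mu_3\}.
\end{gather*}
We will prove Boalch's theorem in the following precise form.

\begin{plainthm}
Every triple $(r_1,r_2,r_3)$ of reflections generating a three-dimensional complex
reflection group is the monodromy of an isomonodromic family of rank three
Fuchsian systems
\begin{equation}\label{eq:sys}
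\frac{\partial Y}{\partial z}=B(z)Y,\qquad
B(z)=\sum_{i=1}^3\frac{B_i}{z-a_i},\qquad (a_1,a_2,a_3)=(0,1,t),
\end{equation}
whose residues $B_i$ are holomorphic on a finite covering of $T$. The zero
$z=\eta(t)$ of the $(1,2)$ entry of $B(z)$ is a finite branching solution of PVI
with parameters
\begin{equation}\label{eq:par}
\theta_i=\lambda_i-\mu_3\quad(i=1,2,3),\qquad \theta_4=\mu_2-\mu_1.
\end{equation}
\end{plainthm}

These are the parameters of \cite{B03}, with the labels $\mu_1,\mu_3$ exchanged.
If the $\mu_i$ are distinct, as is assumed in \cite[\S3]{B03}, then all six of
their orderings are allowed. Repeated eigenvalues do occur, for instance for the
group $G(3,3,3)$, and they need no separate treatment here.

Beyond basic complex analysis and differential equations, the proof uses two
classical results: the splitting of vector bundles on $\IP^1$, and the derivation
of PVI from the rank two Schlesinger equations. It involves no coordinates on
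moduli spaces and no rank two monodromy.

Section \ref{sec:three} contains the linear algebra leading from \eqref{eq:sys} to
PVI. Section \ref{sec:mon} constructs the systems \eqref{eq:sys} and completes the
proof; its key step, which I have not seen elsewhere, is Lemma \ref{lem:RH}. The
rest is supplementary. Section \ref{sec:more} shows that $\eta$ is algebraic and
counts its branches, and Section \ref{sec:ex} works out an example.

\section{The rank three systems}\label{sec:three}

Schlesinger's equations, for square matrices of any size, are
\begin{equation}\label{eq:sch}
\frac{dB_i}{dt}=\sum_{j\ne i}c_{ij}[B_j,B_i],\qquad
c_{12}=0,\quad c_{13}=\frac1t,\quad c_{23}=\frac1{t-1},
\end{equation}
where $c_{ji}=c_{ij}$. They preserve $\sum B_i$ and the conjugacy class of each
$B_i$, and they express the compatibility of \eqref{eq:sys} with
\begin{equation}\label{eq:def}
\frac{\partial Y}{\partial t}=-\frac{B_3}{z-t}\,Y.
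\end{equation}
All we need to know about PVI is the following result from
\cite[Appendix C]{JM} (see also \cite[\S1]{B06}). It is an algebraic elimination,
valid for all values of $\theta_1,\theta_2,\theta_3$.

\begin{fact}
Let $A_1,A_2,A_3$ be a $2\times2$ solution of \eqref{eq:sch} on a disc in $T$, such
that $A_i$ has eigenvalues $\theta_i,0$ and $\sum A_i=\diag(\nu,\nu+\theta_4)$ with
$\theta_4\neq0$. Let $x_i$ be the $(1,2)$ entry of $A_i$, put
$\kappa=\sum a_ix_i$, and suppose that none of $x_1,x_2,x_3,\kappa$ vanishes
identically. Then the meromorphic function $\eta(t)$ defined by
\[
\sum_{i=1}^3\frac{x_i}{z-a_i}=\frac{\kappa\,(z-\eta)}{z(z-1)(z-t)}
\]
is not identically $0$, $1$ or $t$, and it solves PVI.
\end{fact}

For the rest of this section let $B_1,B_2,B_3$ be a $3\times3$ solution of
\eqref{eq:sch} on a disc in $T$ such that, for every $t$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
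\operatorname{rank}B_i=1,\qquad \tr B_i=\lambda_i,\qquad B_1+B_2+B_3=M,\\
\text{and no proper nonzero subspace is invariant under all the }B_i.
\end{gathered}
\end{equation}
The passage to rank two is the scalar shift of \cite[Proposition 16]{B05}, which
goes back to Balser--Jurkat--Lutz \cite{BJL} (compare \cite{Har}). We need it only
for the residues, where it can be checked in a few lines.

\begin{lem}\label{lem:shift}
Let $N=1-\mu_3M^{-1}$ and let $A_i$ be the top left $2\times2$ block of $B_iN$.
Then the $A_i$ solve \eqref{eq:sch}, $A_i$ has eigenvalues $\lambda_i-\mu_3$ and
$0$, and $\sum A_i=\diag(\mu_1-\mu_3,\mu_2-\mu_3)$.
\end{lem}

\begin{proof}
The three matrices $B_iM^{-1}$ have rank one and sum $1$, so they are the
projections for a decomposition of $\IC^3$ into three lines. Hence
$\tr(B_iM^{-1})=1$, and $B_iM^{-1}B_j=0$ for $i\ne j$. The second identity gives
$[B_jN,B_iN]=[B_j,B_i]N$, so the $B_iN$ solve \eqref{eq:sch}. They have rank at
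most one, trace $\lambda_i-\mu_3$ and sum $M-\mu_3$. Their last columns vanish, and
on such matrices passing to the top left block respects products and traces.
\end{proof}

The $(1,2)$ entries of $A_i$ and $B_i$ differ by the nonzero constant factor
$1-\mu_3/\mu_2$. So the remaining hypothesis of the Fact may be checked on the
$B_i$.

\begin{lem}\label{lem:nondeg}
None of the functions $(B_i)_{12}$ and $\sum a_i(B_i)_{12}$ vanishes identically.
\end{lem}

\begin{proof}
Let $\eps=(1,0,0)$. Choose $t$ at which each row vector $\eps B_i$ is nonzero,
unless it vanishes identically. The span $S$ of these three vectors contains
$\eps M=\mu_1\eps\ne0$. We claim that $SB_i\subset S$ for each $i$. If
$\eps B_i\neq0$ this holds because $B_i$ has rank one. If $\eps B_i\equiv0$, then
\eqref{eq:sch} and $\eps MB_i=0$ give
\[
\sum_{j\ne i}c_{ij}\,\eps B_jB_i=0,\qquad \sum_{j\ne i}\eps B_jB_i=0 .
\]
The two coefficients $c_{ij}$ are different, so both terms $\eps B_jB_i$ vanish and
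$SB_i=0$. This proves the claim. By \eqref{eq:hyp} we get $\dim S=3$, so the first
row of every $B_i$ is nonzero for generic $t$. The transposed argument shows the
same for the second column. As $B_i$ has rank one, $(B_i)_{12}\not\equiv0$.

Finally \eqref{eq:sch} gives $(\sum a_iB_i)'=B_3+[M,B_3]$. The $(1,2)$ entry of the
right-hand side is $(1+\mu_1-\mu_2)(B_3)_{12}$, and $1+\mu_1-\mu_2>0$.
\end{proof}

Thus \emph{for any solution of \eqref{eq:sch} satisfying \eqref{eq:hyp}, the zero
of the $(1,2)$ entry of $B(z)$ solves PVI with the parameters \eqref{eq:par}.}

\section{Finite monodromy}\label{sec:mon}

Let $\pi_t$ be the fundamental group of $\IC\setminus\{0,1,t\}$, based far out on
the positive real axis, where we take the principal branch of $z^M$. Loops are
composed from right to left. Fix $t_0\in T$, choose simple positive loops
$\gamma_i$ around $a_i$ freely generating $\pi_{t_0}$, such that
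$\gamma_1\gamma_2\gamma_3$ is a large positive circle, and put
$\rho_0(\gamma_i)=r_i$.

The groups $\pi_t$ for nearby $t$ are canonically isomorphic, so the pairs
$(t,\rho)$ with $\rho\in\operatorname{Hom}(\pi_t,W)$ form a covering of $T$ with
$|W|^3$ sheets. Let $\wT$ be the connected component of $(t_0,\rho_0)$. (This is the
finiteness of the braid group orbit used in \cite{Hit,B03}.) At every point of
$\wT$ the map $\rho$ is onto $W$, takes a small positive loop around $a_i$ to a
conjugate of $r_i$, and takes the large circle to $e^{\tpi M}$.

Fix $(t,\rho)\in\wT$. A multivalued holomorphic row vector or matrix $f$ on
$\IC\setminus\{0,1,t\}$ \emph{has monodromy} $\rho$ if continuation along each loop
$\gamma$ turns $f$ into $f\rho(\gamma)$.

\begin{lem}\label{lem:liou}
A bounded row vector $f$ with monodromy $\rho$ is zero.
\end{lem}

\begin{proof}
Each entry of $f$ has finitely many branches. Their elementary symmetric functions
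are single-valued and bounded, hence constant by Liouville's theorem. So $f$ is
constant. It is therefore fixed by $W$, which is irreducible.
\end{proof}

\begin{lem}\label{lem:RH}
There is a unique $3\times3$ matrix $Y(z)$ with monodromy $\rho$ which is bounded
near $0,1,t$ and satisfies $Y=(1+O(1/z))z^M$ at infinity. It is a fundamental
solution of a system \eqref{eq:sys} satisfying \eqref{eq:hyp}.
\end{lem}

\begin{proof}
Since $\mu_k\le1$, the difference of two such matrices is bounded, and uniqueness
follows from Lemma \ref{lem:liou}.

Row vectors with monodromy $\rho$ are the sections of a rank three holomorphic
bundle on $\IC\setminus\{0,1,t\}$. Write the local monodromy at $a_i$ as
$e^{\tpi L_i}$, with $L_i$ conjugate to $\diag(\lambda_i,0,0)$. Extend the bundle
to a bundle $E$ on $\IP^1$ by taking the rows of $(z-a_i)^{L_i}$ as a frame at
$a_i$, and the rows of $z^M$ as a frame at $\infty$. The meromorphic section
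$\prod(z-a_i)^{\lambda_i}$ of $\det E$ has no zero or pole in $\IC$, and its order
at $\infty$ gives
\[
\deg E=\sum\mu_k-\sum\lambda_i .
\]
By the Birkhoff--Grothendieck theorem \cite{Gro}, every holomorphic vector bundle
on $\IP^1$ is a sum of line bundles, so
$E\cong\cO(n_1)\oplus\cO(n_2)\oplus\cO(n_3)$. A section of $E$ vanishing at
$\infty$ is a bounded row vector, because $\lambda_i>0$ and $\mu_k\le1$. It is zero
by Lemma \ref{lem:liou}. Hence every $n_k\le0$, and
\begin{equation}\label{eq:ineq}
\sum\mu_k\le\sum\lambda_i .
\end{equation}
The same reasoning applies to the dual representation (the inverse transpose of
$\rho$). Its exponents are the numbers $1-\lambda_i$ and the numbers
$\mu_k^*\in(0,1]$ congruent to $-\mu_k$ modulo $1$. Thus
\begin{equation}\label{eq:dual}
\sum\mu_k^*\le3-\sum\lambda_i .
\end{equation}
Adding, we find $\sum(\mu_k+\mu_k^*)\le3$. But each $\mu_k+\mu_k^*$ is a positive
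integer. So each equals $1$, and \eqref{eq:ineq} and \eqref{eq:dual} are
equalities. Therefore $\deg E=0$, every $n_k$ is zero, and $E$ is trivial.

Let the rows of $Y$ be the global frame of $E$ which agrees with the frame $z^M$ in
the fibre over $\infty$. Then $Y$ is invertible, $Y=(1+O(1/z))z^M$, and near $a_i$
we have $Y=H_i(z)(z-a_i)^{L_i}$ with $H_i$ holomorphic and invertible. So
$(\partial_zY)Y^{-1}$ is single-valued, has a simple pole at $a_i$ with residue
$B_i$ conjugate to $L_i$, and equals $M/z+O(1/z^2)$ at infinity. It is therefore
$\sum B_i/(z-a_i)$, with $\sum B_i=M$. If a subspace is invariant under all the
$B_i$, then the solutions of \eqref{eq:sys} with values in it form a
monodromy-invariant space of the same dimension, and this dimension must be $0$
or $3$.
\end{proof}

\begin{lem}\label{lem:sch}
The residues $B_i$ of Lemma \ref{lem:RH} are holomorphic on $\wT$ and solve
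\eqref{eq:sch}.
\end{lem}

\begin{proof}
Start at any point of $\wT$, and solve \eqref{eq:sch} on a small disc with the
residues at that point as initial values. Then \eqref{eq:sys} and \eqref{eq:def}
are compatible, so $Y(z)$ extends to a solution $Y(z,t)$ of both, with the same
monodromy for all $t$. It stays bounded near $a_i$, since the residue there stays
conjugate to $\diag(\lambda_i,0,0)$ with $0<\lambda_i<1$. The matrix $Yz^{-M}$ also
satisfies \eqref{eq:def}, whose coefficient is holomorphic and zero at $z=\infty$.
So $Yz^{-M}$ stays holomorphic and equal to $1$ there. By uniqueness, $Y(z,t)$ is
the matrix of Lemma \ref{lem:RH} for every $t$ in the disc. The residues of that
lemma therefore coincide with our local solution of \eqref{eq:sch}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Lemmas \ref{lem:RH} and \ref{lem:sch} give the isomonodromic family, holomorphic on
the finite covering $\wT$ and satisfying \eqref{eq:sch} and \eqref{eq:hyp}. By
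Section \ref{sec:three} the zero
\[
\eta=\frac{-t\,(B_1)_{12}}{(B_2+tB_3)_{12}}
\]
of the $(1,2)$ entry of $B(z)$ is a meromorphic function on $\wT$ which solves PVI
with the parameters \eqref{eq:par}.
\end{proof}

\begin{rmk}
Treating a Riemann--Hilbert problem by extending a flat bundle and splitting it is
the standard method of R\"ohrl, Deligne and Bolibruch (see \cite{AB}), and the
bound $n_k\le0$ is an elementary case of the semistability of unitary parabolic
bundles \cite{MS}. What is special here is that the number of reflections equals
the dimension. This makes \eqref{eq:ineq} and \eqref{eq:dual} sharp, so there are
no exceptional values of $t$ to continue across.
\end{rmk}

\begin{rmk}\label{rmk:red}
Suppose that $W$ is reducible but fixes no nonzero vector. Then $\IC^3$ is the sum
of an invariant line and an invariant plane, one $r_i$ acts only on the line, and
the other two act only on the plane. The pure braid group fixes the conjugacy class
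of the triple, and we may order the $\mu_k$ so that $\mu_3=\lambda_i$, that is,
$\theta_i=0$. The solution in this case is the single-valued function
$\eta\equiv a_i$. It satisfies PVI once the equation is multiplied by
$\eta(\eta-1)(\eta-t)$, which is the convention of \cite[\S2]{B06}.
\end{rmk}

\section{Algebraicity and braid group orbits}\label{sec:more}

It was asked in \cite{B03} whether these solutions are algebraic. They are now
known to be (see \cite{B05,Iwa,LT,Cou}). In the present setting this follows from
an estimate modelled on Gronwall's area theorem.

\begin{prop}
The entries of the $B_i$, and hence $\eta$, are algebraic functions of $t$.
\end{prop}

\begin{proof}
After a change of basis commuting with $M$ we may assume that $W$ is unitary. Then
$\tr(YY^*)$ is single-valued and subharmonic on $\IC$, so its mean over $|z|=R$ is
nondecreasing in $R$. Write $Y=\sum_{n\ge0}C_nz^{-n}z^M$ near infinity, with
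$C_0=1$. For $R>\max(1,|t|)$ the mean is
$\sum_{n,k,l}|(C_n)_{kl}|^2R^{2(\mu_l-n)}$, and differentiating gives
\[
\sum_{n\ge1}\sum_{k,l}(n-\mu_l)\,|(C_n)_{kl}|^2R^{2(\mu_l-n)}
\le\sum_l\mu_lR^{2\mu_l}.
\]
We saw that $\mu_l+\mu_l^*=1$, so $\mu_l<1$. Taking $R=2+|t|$ shows that $C_1$ and
$C_2$ are bounded on $\wT$ by a polynomial in $|t|$. The coefficients $B_2+tB_3$
and $B_2+t^2B_3$ of $z^{-2}$ and $z^{-3}$ in $B(z)$ are polynomials in $M,C_1,C_2$.
Hence each $t(t-1)B_i$ is also bounded by a polynomial in $|t|$. The elementary
symmetric functions of the branches of any of its entries are therefore polynomials
in $t$.
\end{proof}

We also recover the description of the branches given in \cite[\S3]{B03}. For this
we use the converse part of \cite[Appendix C]{JM}: under the hypotheses of the
Fact, $\eta$ and $\eta'$ determine the $A_i$, at generic $t$, up to simultaneous
conjugation by a diagonal matrix.

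\begin{prop}\label{prop:count}
If the $\mu_k$ are distinct, the branches of $\eta$ correspond bijectively to the
conjugacy classes of triples in the pure braid group orbit of $(r_1,r_2,r_3)$.
\end{prop}

\begin{proof}
The fibre of $\wT$ over $t_0$ is the orbit of the triple under $\pi_1(T)$. The pure
braid group is generated by $\pi_1(T)$ and its own centre, which acts by
conjugation. So we must show that two points of the fibre give the same germ $\eta$
exactly when they are conjugate.

A matrix $D$ conjugating one to the other commutes with $e^{\tpi M}$, so it is
diagonal. By uniqueness it replaces $Y$ by $DYD^{-1}$, and $\eta$ is unchanged.

Conversely, $\eta$ determines the $A_i$ up to diagonal conjugation, and with them
the top left blocks of the projections $B_iM^{-1}$. These blocks are nonzero by
Lemma \ref{lem:nondeg}. Write $B_iM^{-1}$ as the $i$th column of a matrix $U$ times
the $i$th row of $U^{-1}$. Up to rescaling the columns of $U$, the blocks determine
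the first two rows of $U$ and the first two columns of $U^{-1}$. The last row of
$U$ annihilates these two columns, so it is determined up to a scalar. Thus the
$B_i$, and hence their monodromy, are determined up to conjugation.
\end{proof}

For example, the standard generators of the group of order $336$ have
$\lambda_i=1/2$ and $(\mu_1,\mu_2,\mu_3)=(5,13,3)/14$, and their orbit contains
seven classes \cite[\S4]{B03}. We obtain Boalch's Klein solution, with seven
branches and $\theta=(2,2,2,4)/7$.

\section{An example}\label{sec:ex}

For the monomial groups $G(m,1,3)$, $m\ge2$, the matrix $Y$ can be written down.
For generic $u$ the cubic
\[
P(w)=\frac{2w^3-3(1+u)w^2+6uw}{3u-1}
\]
has critical points $1$ and $u$, with critical values $1$ and $t:=P(u)$. Let
$w_1,w_2,w_3$ be the roots of $P(w)=z$ and put $s=1/m$. The monodromy of
$(w_1^s,w_2^s,w_3^s)$ around $z=0,1,t$ is a triple of reflections generating
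$G(m,1,3)$, with $(\lambda_1,\lambda_2,\lambda_3)=(s,\frac12,\frac12)$.

For $k=0,1,2$ choose the polynomial $p_k$ of degree $k$ for which
\[
F_k(w):=w^sp_k(w)=z^{(s+k)/3}+O(z^{(s-1)/3})\qquad(z=P(w)\to\infty).
\]
In a suitable basis diagonalising the monodromy at infinity, the vectors
$(F_k(w_j))_j$ for $k=0,2,1$ satisfy the conditions of Lemma \ref{lem:RH} with
$(\mu_1,\mu_2,\mu_3)=(s,s+2,s+1)/3$. So they are the rows of $Y$, and $B(z)_{12}$
is the coefficient of $F_2$ in $dF_0/dz=sw^{s-1}/P'(w)$. Lagrange interpolation and
then the residue theorem give, up to factors independent of $z$,
\[
B(z)_{12}\ \propto\ \sum_{j=1}^3\frac1{w_jP'(w_j)^2}\ \propto\
\frac{1-u}{z}+\frac{u}{z-1}-\frac1{z-t}.
\]
Hence
\[
\eta=\frac{u(3-u)}{1+u},\qquad t=\frac{u^2(3-u)}{3u-1},\qquad
\theta=\frac{(4-2m,\;m-2,\;m-2,\;4m)}{6m}.
\]
This is the known solution with three branches (see \cite{LT}). Up to order and
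sign its parameters are those listed for $G(m,1,3)$ in \cite[Table 1]{B03}.

\section{Conclusion/Outlook}

Liouville's theorem, applied to a reflection representation and to its dual,
attaches a canonical Fuchsian system to every generating triple and every position
of the poles. Uniqueness then forces its residues to solve Schlesinger's equations
and to be single-valued on a finite covering, and one matrix entry gives PVI.

Two questions suggest themselves.

\noindent
1) Lemmas \ref{lem:liou} and \ref{lem:RH} hold, with the same proofs, for $n$
reflections generating a finite irreducible subgroup of $GL_n(\IC)$. Which flat
structures, in the sense of \cite{KMS}, arise from the non-standard generating
tuples?

\noindent
2) Can the rows of $Y$ be described for the exceptional groups as directly as in
Section \ref{sec:ex}?

\end{document}
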